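# Condensate of a stack of fractal charged Bose disks in a uniform magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ideal charged Bose gas is solved on stacks of self-similar wire networks in a uniform magnetic field. A necessary and sufficient condition for condensation is derived for every field. Three families of disks are analyzed, and in each the dimension $D$ of the stack takes a dense set of values between 2 and 3. Two families condense for almost every field, with a new exponent, while the third condenses for almost no field. In all three the critical temperature is discontinuous in the field wherever it is positive. On diamond disks every nontrivial flux lowers the condensate fraction, but on necklace disks some fluxes raise it. The response of the condensate is therefore not determined by $D$.

---

A bound pair of fermions moves as a charged boson, and a gas of such pairs is one of the oldest models of a superconductor. Schafroth showed that any uniform magnetic field destroys the condensation of the ideal gas in three dimensions [1]. May found that Landau quantization allows condensation only above four dimensions [2]. Briet, Cornean and Zagrebnov proved that a periodic potential can restore it in three [3]. Without a field, condensation has also been studied on general networks, diamond lattices and Sierpinski carpets [4–6].

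Kim and Pfeifer proposed a stack of disks of dimension between 1 and 2, so that $2<D<3$ [7]. They inserted Landau levels into a $D$-dimensional density of states and obtained a condensate fraction that grows with the field. Kim later found a decreasing fraction for net-like disks, and suggested that the holes protect the condensate [8]. In both papers the density of states has an inverse square root edge at half the cyclotron frequency, but the Bose factor is evaluated at zero chemical potential. Saturation requires the chemical potential to reach the edge, and there the particle number diverges. These calculations thus leave open whether such a stack condenses.

We settle this question for a class of fractal disks, starting from the magnetic Hamiltonian. The main tool is decimation, introduced for magnetic networks by Alexander and by Rammal and Toulouse [9,10]. It has been made rigorous for the simplest diamond fractal [11] and for the Sierpinski gasket [12]. Those works concern the one-particle spectrum. Condensation depends on the number of states just above the field-dependent ground state, which is the quantity estimated here. We set $\hbar=k_B=2m^*=1$ and absorb the charge into the field. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

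The disks are built from a generator with two terminals. A tail of $l\ge0$ unit wires leads from each terminal to a junction. The two junctions are joined by $n\ge2$ parallel strands, each made of $m\ge2$ unit wires. The generator has $N=2l+nm$ wires and resistance $R=2l+m/n$. We single out three families:

- *diamonds*, with $l=0$;
- *necklaces*, with $m=2l$;
- *long-tailed disks*, with $l=4m$ and $n\ge16$.

The level-0 cell is a single wire. The level-$K$ cell with flux $\varphi$ is obtained from the level-$(K-1)$ cell with flux $b\varphi$ by replacing every wire with a generator. If the old wire carried the Aharonov–Bohm phase $\alpha$, the route through strand $j$ carries $\alpha+(j-\frac{n+1}2)\varphi$. The area factor $b$ is a multiple of $n$ larger than $n$.

This rule describes a uniform field $B$, as two planar drawings show. First, join $(0,0)$ to $(6,0)$ by two tails of length 2 and the boundary of the rectangle $[2,4]\times[-1,1]$. Every iterate stays inside the tilted square whose diagonal is the replaced wire. The result is a necklace that is a subgraph of the square lattice, with $n=2$, $m=4$, $b=36$ and $\varphi=4B$. Second, for arbitrary $l,m,n$, draw all wires horizontally and draw the junctions as ideal vertical contacts. At each step divide the wire length by $2l+m$ and the strand spacing by $n$. This gives $b=n(2l+m)$.

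On each wire the Hamiltonian is $(-i\partial-A)^2$. Kirchhoff conditions hold at the $V_K\le N^K$ interior vertices, and the wave function vanishes at the two terminals. Motion across the stack adds the energy $p^2$, or $2J(1-\cos p)$ for tunneling between disks. In either case its partition function $w(s)$ per unit thickness satisfies $w(s)\asymp s^{-1/2}$ for $s\ge1$.

Let $\mathcal N_K(\theta;\varphi)$ count the levels of the cell with energy $E\le\theta^2$. Up to gauge, the level-$(K+1)$ cell consists of $N$ level-$K$ cells joined at fewer than $N$ vertices. Clamping the wave function to zero at these vertices gives $N\mathcal N_K\le\mathcal N_{K+1}\le N\mathcal N_K+N$. Hence $N^{-K}\mathcal N_K$ increases uniformly to an integrated density of states $\nu_\varphi(\theta)$. Clamping all vertices gives $\nu_\varphi(\theta)\le1+\theta/\pi$. Together with a trial sine wave on one strand of each generator, it also gives

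$$N^{K-1}\le \mathcal N_K(\pi/2;\varphi)\le V_K\le N^K .\tag{1}$$

Put $\theta_0(\varphi)=\inf\{\theta:\nu_\varphi(\theta)>0\}$ and $E_0=\theta_0^2$. The lowest levels of the cells decrease to $E_0$.

At chemical potential $\mu<E_0$, the limiting particle density is $\sum_{j\ge1}e^{j(\mu-E_0)/T}w(j/T)Q_\varphi(j/T)$. Its supremum is the critical density,

$$\rho_c(T;\varphi)=\sum_{j\ge1}w(j/T)\,Q_\varphi(j/T),\qquad Q_\varphi(s)=\int e^{-s(\theta^2-E_0)}\,d\nu_\varphi(\theta).\tag{2}$$

The usual argument [13] now applies. For a density $\rho<\rho_c$, the finite-volume chemical potentials tend to a value below $E_0$, and there is no condensate. For $\rho>\rho_c$ they tend to $E_0$. The levels more than $\varepsilon$ above $E_0$ then hold a density that tends to $\rho_c$ as $\varepsilon\to0$, and the remainder $\rho_0$ is the condensate. Thus

$$\frac{\rho_0}{\rho}=1-\frac{\rho_c(T;\varphi)}{\rho_c(T_c;\varphi)}\qquad(T<T_c),\tag{3}$$

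where $\rho_c(T_c;\varphi)=\rho$. We set $T_c=0$ if $\rho_c=\infty$.

To find $\nu_\varphi$ near its edge, we eliminate the interior of each generator. The phase factors of the $n$ strands add up to $\pm nf e^{i\alpha}$, where

$$f(\varphi)=\frac1n\left|1+e^{i\varphi}+\dots+e^{i(n-1)\varphi}\right|.\tag{4}$$

The sign is common to all generators. It can be gauged away because the cells are bipartite, and for the same reason $\nu_\varphi$ has period $2\pi$ in $\varphi$.

Minimize the quadratic form of $H-E$ on a generator with end values $a,a'$. With $E=\theta^2$, the minimum is $u(|a|^2+|a'|^2)-2t\,\mathrm{Re}(e^{i\alpha}\bar aa')$. Solving on the strands and then on the tails gives

$$u\pm t=\begin{cases}\theta y_\pm,&l=0,\\[1mm] \theta\left(\cot l\theta-\dfrac1{A_\pm\sin^2l\theta}\right),&l\ge1,\end{cases}\qquad y_\pm=\frac{n(\cos m\theta\pm f)}{\sin m\theta},\quad A_\pm=\cot l\theta+y_\pm.\tag{5}$$

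This holds below the lowest level of the generator with clamped ends. For $l=0$ that level is at $\theta=\pi/m$. For $l\ge1$ it is at the first zero of $A_-$, which precedes both $\pi/m$ and $\pi/l$. In both cases $u$ falls from a positive value to $-\infty$, so it has a first zero $\theta_*<\pi/2$. Also $t>0$ if $f>0$, and $u\ge t$ at $E=0$.

Differentiating the minimum gives $\partial_E(u\pm t)=-W_\pm$, where $W_\pm$ is half the squared norm of the odd or even minimizer with end values of modulus one. For $x=\cos\theta'\in[0,1]$, the combination $u-tx$ therefore decreases in $E$ at the rate $W=\frac{1+x}2W_-+\frac{1-x}2W_+$. It has exactly one zero $\theta=G_\varphi(\theta')$ in $[0,\theta_*]$, and

$$\frac{d(G_\varphi^2)}{d(\theta'^2)}=\frac{t}{W}\,\frac{\sin\theta'}{2\theta'}.\tag{6}$$

Let $P$ be the degree-normalized magnetic adjacency matrix on the interior vertices of the level-$(K-1)$ cell with flux $b\varphi$. For $\theta\le\theta_*$, the form of $H-E$ is positive on functions that vanish at these vertices. Hence $\mathcal N_K(\theta;\varphi)$ equals the number of eigenvalues $x$ of $P$ with $u-tx\le0$. The same argument for bare wires shows that $\mathcal N_{K-1}(\theta';b\varphi)$ counts those with $x\ge\cos\theta'$. If $f(\varphi)>0$, it follows that $\nu_\varphi$ vanishes below $G_\varphi(0)$ and that

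$$\nu_\varphi\big(G_\varphi(\theta')\big)=N^{-1}\nu_{b\varphi}(\theta'),\qquad 0\le\theta'\le\pi/2 .\tag{7}$$

If $f(\varphi)=0$, then $G_\varphi\equiv\theta_*$, and $\nu_\varphi$ jumps there from zero to at least $N^{-2}$, by Eq. (1). This flat band is an Aharonov–Bohm cage [14]. In both cases $\theta_0(\varphi)=G_\varphi(\theta_0(b\varphi))$.

Now define

$$\eta_k=G_\varphi\circ G_{b\varphi}\circ\dots\circ G_{b^{k-1}\varphi}(\pi/2),\qquad \delta_k=\eta_k^2-E_0 .\tag{8}$$

If some $f(b^j\varphi)$ vanishes, Eq. (7) carries the first flat band down to $E_0$. Then $\delta_k=0$ for large $k$, the function $Q_\varphi$ stays bounded away from zero, and $\rho_c=\infty$.

Otherwise Eqs. (1) and (7) give $N^{-k-1}\le\nu_\varphi(\eta_k)\le N^{-k}$, so that $\eta_k$ decreases to $\theta_0$. The number of states $M_\varphi(\varepsilon)=\nu_\varphi(\sqrt{E_0+\varepsilon})$ then satisfies $M_\varphi(\varepsilon)\asymp\sum_{\delta_k\le\varepsilon}N^{-k}$ for $0<\varepsilon\le\delta_0$. Since $Q_\varphi(s)=s\int_0^\infty e^{-s\varepsilon}M_\varphi(\varepsilon)\,d\varepsilon$, we get $Q_\varphi(s)\asymp\sum_kN^{-k}e^{-s\delta_k}$ for $s\ge1$. Finally, $\sum_jj^{-1/2}e^{-jv}$ is of order $v^{-1/2}$ for $v\le1$ and of order $e^{-v}$ for $v\ge1$. Substitution in Eq. (2) proves the following.

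**Result 1.** *For every generator and every flux, $T_c>0$ if and only if*

$$\sum_kN^{-k}\delta_k^{-1/2}<\infty.\tag{9}$$

*In that case, for $T\le1$,*

$$\rho_c(T;\varphi)\asymp T\sum_{\delta_k\le T}N^{-k}\delta_k^{-1/2}+T^{1/2}\sum_{\delta_k>T}N^{-k}e^{-\delta_k/T}.\tag{10}$$

We apply this first to the neutral system, $\varphi=0$. A constant trial function gives $u-t\le-NE/2$, with equality to first order in $E$. Also $u+t\le2/R$, with equality at $E=0$. Since $NR\ge4$, these give $G_0(\theta')\le\tan(\theta'/2)\le2\theta'/\pi$, and

$$G_0(\theta')^2=\frac{\theta'^2}{NR}+O(\theta'^4).$$

Thus $E_0=0$ and $\delta_k\asymp(NR)^{-k}$. It follows that $M_0(\varepsilon)\asymp\varepsilon^{(D-1)/2}$ and

$$\rho_c(T;0)\asymp T^{D/2},\qquad D=1+\frac{2\ln N}{\ln NR}>2 .\tag{11}$$

This is the neutral power law of Ref. [7]. Let $n\to\infty$ with $\ln m/\ln n\to c$. Then $D\to2+1/c$ for diamonds, and $D\to2+1/(2c+1)$ for the other two families. In each family the values of $D$ are therefore dense in $(2,3)$. Diamonds with $n=m$ have $D=3$.

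We now turn on the field. The zeros of $f$ are the multiples of $2\pi/n$ that are not multiples of $2\pi$. Their preimages under repeated multiplication by $b$ are dense, and $T_c=0$ at all of them.

The fluxes $\varphi=2\pi(bj+1)/b^K$, with $j$ an integer and $K\ge1$, are also dense. Their orbits reach $2\pi/b$ and then $0$, modulo $2\pi$. Such an orbit avoids the zeros of $f$, because a zero is mapped directly to $0$ and $f(2\pi/b)>0$. All but finitely many maps in Eq. (8) then equal $G_0$. The others have a finite positive derivative by Eq. (6), so again $\delta_k\asymp(NR)^{-k}$.

**Result 2.** *For every generator, $T_c=0$ on a dense set of fluxes, while $T_c>0$ and $\rho_c\asymp T^{D/2}$ on another dense set. In particular, $T_c$ is discontinuous at every flux where it is positive.*

Both sets just constructed are countable, so they do not decide what happens in a typical field. For diamonds and necklaces this can be found explicitly. Write $F=nf$ and $U=(n+1)\cos m\theta$. For a necklace, Eq. (5) reduces to

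$$u\pm t=\theta\cot\frac{m\theta}{2}\left(1-\frac2{U\pm F+1}\right).$$

For both families the equation $u=tx$ then takes the form $\cos m\theta=g_\varphi(x)$, with

$$g_\varphi(x)=fx\quad\text{(diamond)},\qquad g_\varphi(x)=\frac{\sqrt{1+F^2+2Fx}}{n+1}\quad\text{(necklace)}.\tag{12}$$

In the variable $x=\cos\theta'$, the map $G_\varphi$ becomes $h_\varphi=\tau\circ g_\varphi$, where $\tau(\cos\vartheta)=\cos(\vartheta/m)$. On $[0,1]$ the function $\tau$ is smooth, and

$$\frac1{m^2}\le\tau'=\frac{\sin(\vartheta/m)}{m\sin\vartheta}\le\frac{\pi}{2m^2}.\tag{13}$$

Since $g_\varphi'\le1$, each $h_\varphi$ contracts by the factor $\pi/8$ or less. So $X(\varphi)=\cos\theta_0(\varphi)$ is the uniform limit of the continuous functions $\cos\eta_k$. Hence $X$ and every $\delta_k$ are continuous in $\varphi$. Note also that $X\ge\tau(0)\ge\cos(\pi/4)$.

Put $\lambda(\varphi)=1/h'_\varphi(X(b\varphi))$. For $f>0$ we have $|g_\varphi''/g_\varphi'|\le1/2$, so $|(\ln h'_\varphi)'|$ is bounded uniformly in $\varphi$. Apply the mean value theorem to each map in Eq. (8), comparing the images of $0$ and of $X(b^k\varphi)$. After $i$ steps these images differ by at most $(\pi/8)^i$, so the errors in $\ln h'$ have a bounded sum. Since $d(\theta^2)/d(-\cos\theta)$ lies in $[2,\pi]$, we obtain

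$$\delta_k\asymp\prod_{j<k}\lambda(b^j\varphi)^{-1}.\tag{14}$$

Let brackets denote the average over $\varphi\in[0,2\pi]$. Jensen's formula gives $\langle\ln F\rangle=0$. Since $\langle F^2\rangle=n$, concavity gives $\langle\ln(1+F)\rangle\le\ln(1+\sqrt n)$. For a diamond $1/g'_\varphi=n/F$. For a necklace $1/g'_\varphi$ lies between $(n+1)/F$ and $(n+1)(1+F)/F$. By Eq. (13), $\ln\lambda$ is integrable, and $\chi=\langle\ln\lambda\rangle$ obeys

$$\begin{aligned}\tfrac2\pi\,nm^2&\le e^\chi\le nm^2&&\text{(diamond)},\\ \tfrac2\pi(n+1)m^2&\le e^\chi\le(n+1)(1+\sqrt n)\,m^2&&\text{(necklace)}.\end{aligned}\tag{15}$$

Here $N=nm$ for a diamond and $N=(n+1)m$ for a necklace, so $e^\chi<N^2$ in both cases.

Multiplication by $b$ modulo $2\pi$ is ergodic. Birkhoff's theorem and Eq. (14) give $\delta_k=e^{-k\chi+o(k)}$ for almost every $\varphi$, and the series (9) converges. In Eq. (10), the terms of the first sum decay exponentially in $k$, and those of the second are negligible once $\delta_k$ exceeds $T^{1-\varepsilon}$. The exponent is therefore fixed by $k=(1+o(1))\chi^{-1}\ln(1/T)$.

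On the other hand, the partial sums of (9) are continuous functions of $\varphi$ with values in $(0,\infty]$. The set on which the series diverges is thus a countable intersection of open sets, and it is dense by Result 2.

**Result 3.** *A stack of diamonds or necklaces condenses for Lebesgue almost every flux. For almost every flux, as $T\to0$ at fixed density,*

$$\frac{\rho_0}{\rho}=1-T^{D_H/2+o(1)},\qquad D_H=1+\frac{2\ln N}{\chi}>2,\tag{16}$$

*and $T_c=\rho^{2/D_H+o(1)}$ as $\rho\to0$. The fluxes without condensation form a dense $G_\delta$ set of measure zero.*

The exponent $D_H$ is the same for almost all fields, however weak. For diamonds $NR=m^2<e^\chi$, so $D_H<D$. For example, when $n=m\to\infty$ we have $D=3$ but $D_H\to7/3$.

Long tails reverse the conclusion. Let $l=4m$. Equation (5) would give $u<0$ at $l\theta=\pi/2$, so $l\theta_*<\pi/2$ and $m\theta_*<\pi/8$. At distance $z$ from a terminal, either minimizer equals, up to a phase,

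$$\frac{\sin\theta(l-z)}{\sin l\theta}+\frac{\sin\theta z}{A_\pm\sin^2l\theta}\ \ge\ 1-\frac zl .$$

Hence $W\ge l/3$.

We need two bounds on $t$ for $\theta\le\theta_*$. Since $u\ge0$ and $A_\pm>0$, Eq. (5) gives $t\le\theta\cot l\theta\le1/l$. If $f\le1/2$, then $\cos m\theta>0.9$ implies $A_+A_-\ge y_+y_-\ge n^2/(2\sin^2m\theta)$, so that

$$t=\frac{nf\theta}{A_+A_-\sin^2l\theta\,\sin m\theta}\le\frac{2mf\theta^2}{n\sin^2l\theta}\le\frac{5mf}{nl^2}.$$

The derivative (6) is therefore at most $L(\varphi)$, where $L=f/(8nm^2)$ for $f\le1/2$ and $L=f/(2m^2)$ for $f>1/2$. Since $\langle f^2\rangle=1/n$, the second case occurs on at most a fraction $4/n$ of the circle. Using $\langle\ln f\rangle=-\ln n$ and $N=(n+8)m$, we find

$$N^2e^{\langle\ln L\rangle}\le\frac18\left(1+\frac8n\right)^2(4n)^{4/n}<0.8\qquad(n\ge16).\tag{17}$$

The middle expression decreases in $n$, so it suffices to check $n=16$. Now $\delta_k\le(\pi^2/4)\prod_{j<k}L(b^j\varphi)$. By Birkhoff's theorem, the terms of (9) grow exponentially for almost every $\varphi$.

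**Result 4.** *A stack of long-tailed disks has $T_c=0$ for almost every flux, although it condenses at zero field.*

It remains to decide whether the field raises or lowers the condensate fraction. For diamonds the whole spectrum can be compared with the neutral one. Let $Z_K(s;\varphi)=\mathrm{Tr}\,e^{-sH}$ for the level-$K$ cell, so that $Z_0(s)=\sum_{j\ge1}e^{-s\pi^2j^2}$. Put $\sigma=s/m^2$ and

$$\Theta(\cos\vartheta)=\sum_{j\in\mathbb Z}e^{-\sigma(\vartheta+2\pi j)^2}.$$

The levels of a network of unit wires are of two kinds [15]. Those with $\sin\theta\ne0$ solve $\cos\theta=x$ for an eigenvalue $x$ of $P$. If $\sin\theta=0$, then $|\psi|$ is the same at both ends of each wire, so it vanishes at every vertex. There remains one sine amplitude per wire, subject to one condition per interior vertex. The same propagation from the terminals shows that these conditions are independent and that $\pm1$ are not eigenvalues of $P$.

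The level-$K$ diamond is itself a network of wires of length $m$, with adjacency matrix $fP$. Therefore

$$\begin{aligned}Z_{K-1}(\sigma;b\varphi)&=\sum_x\Theta(x)+(N^{K-1}-V_{K-1})Z_0(\sigma),\\ Z_K(s;\varphi)&=\sum_x\Theta(fx)+(nN^{K-1}-V_{K-1})Z_0(\sigma).\end{aligned}\tag{18}$$

The spectrum of $P$ is symmetric because the cell is bipartite. We may thus replace $\Theta$ by its even part $S$.

Poisson summation and the Jacobi triple product give, with $q=e^{-1/(4\sigma)}$,

$$\Theta(x)=(4\pi\sigma)^{-1/2}\prod_{j\ge1}(1-q^{2j})(1+2q^{2j-1}x+q^{4j-2}).$$

So $S$ has nonnegative Taylor coefficients, and $\ln S(x)$ is convex in $\ln x$. It follows that $S(fx)/S(x)$ is nonincreasing in $|x|$. Moreover,

$$e^{\sigma\vartheta^2}S(\cos\vartheta)=\frac12\sum_{j\in\mathbb Z}e^{-\sigma\pi^2j^2}\cosh(2\pi\sigma j\vartheta)$$

increases for $\vartheta\ge0$.

Let $\vartheta_1=\theta_0(b\varphi)$ and $\vartheta_0=m\theta_0(\varphi)$. Every eigenvalue of $P$ has $|x|\le\cos\vartheta_1$. Equation (12) gives $\cos\vartheta_0=f\cos\vartheta_1$, so $\vartheta_0\ge\vartheta_1$. The two monotonicity properties yield

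$$\frac{S(fx)}{S(x)}\ge\frac{S(\cos\vartheta_0)}{S(\cos\vartheta_1)}\ge e^{-\sigma(\vartheta_0^2-\vartheta_1^2)}.$$

Inserting this in Eq. (18), we obtain

$$e^{sE_0(\varphi)}Z_K(s;\varphi)\ge e^{\sigma E_0(b\varphi)}Z_{K-1}(\sigma;b\varphi)+(n-1)N^{K-1}e^{sE_0(\varphi)}Z_0(\sigma),\tag{19}$$

with equality at $\varphi=0$. Induction from $K=0$ gives $e^{sE_0(\varphi)}Z_K(s;\varphi)\ge Z_K(s;0)$ for all $s$ and $\varphi$. Using Eq. (19) once more and letting $K\to\infty$,

$$Q_\varphi(s)\ge Q_0(s)+\frac{n-1}{N}\left(e^{sE_0(\varphi)}-1\right)Z_0(s/m^2).\tag{20}$$

If $\varphi\notin2\pi\mathbb Z$, then $f<1$ and hence $E_0(\varphi)>0$.

**Result 5.** *For diamonds, $\rho_c(T;\varphi)>\rho_c(T;0)$ at every temperature and every flux $\varphi\notin2\pi\mathbb Z$. Every such field strictly lowers $T_c$, and strictly lowers the condensate fraction whenever the neutral gas is condensed.*

Necklaces can behave in the opposite way. Take $n\ge4$ and $b\ge2mn$, as in the second drawing, and let $\varphi=2\pi/b$. Then

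$$1>f\ge\frac{\sin(\pi/4)}{\pi/4}>0.9 .$$

Since $b\varphi=2\pi$, Eq. (7) gives $\nu_\varphi(G_\varphi(\theta'))=\nu_0(G_0(\theta'))$. The low-lying excitation energies are thus the neutral ones multiplied asymptotically by a factor $\gamma$, the ratio of the two derivatives (6) at $\theta'=0$. From Eq. (12),

$$\gamma=\frac{\vartheta}{\sin\vartheta}\left(1-\frac{\sec\vartheta-1}{n}\right),\qquad\cos\vartheta=\frac{1+nf}{n+1}>0.9 .\tag{21}$$

In this range $1-\sin\vartheta/\vartheta\ge0.16\,\vartheta^2$, while $(\sec\vartheta-1)/n\le0.14\,\vartheta^2$. Hence $\gamma>1$.

Fix $\gamma'\in(1,\gamma)$. Then $M_\varphi(\varepsilon)\le M_0(\varepsilon/\gamma')$ for small $\varepsilon$, so $Q_\varphi(s)\le Q_0(\gamma's)+O(e^{-cs})$ for some $c>0$. Because $M_0(\varepsilon)\asymp\varepsilon^{(D-1)/2}$, a fixed fraction of $Q_0(s)$ comes from energies between $1/s$ and a large constant times $1/s$. Hence $Q_0(\gamma's)/Q_0(s)$ stays below a constant less than one for large $s$. Equation (2) then gives the last result.

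**Result 6.** *For necklaces with $n\ge4$ and $b\ge2mn$, the flux $\varphi=2\pi/b$ gives $\rho_c(T;\varphi)<\rho_c(T;0)$ at all sufficiently low temperatures. This field raises the condensate fraction at low temperature, and raises $T_c$ at low density.*

We conclude that a stack of low dimensional disks can condense in a uniform field. It can do so for almost every field and with $D$ arbitrarily close to 2, far below the threshold $D>4$ for Landau levels. However, no formula in $D$, $T$ and the cyclotron frequency, such as that of Ref. [7], can give the condensate fraction. Disks whose dimensions are arbitrarily close may keep or lose the condensate in a typical field. The enhancement reported in Ref. [7] never occurs on diamonds relative to zero field. It does occur at special fields on necklaces, where interference stretches the low-lying spectrum.

These results concern the ideal gas in the thermodynamic limit, with the condensate defined as the density that collects at the bottom of the spectrum. The discontinuities of $T_c$ arise from arbitrarily large holes and are smoothed in a finite disk. Interactions are not treated. Neither are disks with three-terminal cells such as the Sierpinski gasket, for which decimation also renormalizes the flux.

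---

[1] M. R. Schafroth, Phys. Rev. **100**, 463 (1955).

[2] R. M. May, J. Math. Phys. **6**, 1462 (1965).

[3] P. Briet, H. D. Cornean, and V. A. Zagrebnov, J. Stat. Phys. **116**, 1545 (2004).

[4] R. Burioni, D. Cassi, M. Rasetti, P. Sodano, and A. Vezzani, J. Phys. B **34**, 4697 (2001).

[5] M. L. Lyra, F. A. B. F. de Moura, I. N. de Oliveira, and M. Serva, Phys. Rev. E **89**, 052133 (2014).

[6] J. P. Chen, arXiv:1202.1274.

[7] S.-H. Kim and P. Pfeifer, arXiv:cond-mat/0111329.

[8] S.-H. Kim, arXiv:cond-mat/0306087.

[9] S. Alexander, Phys. Rev. B **27**, 1541 (1983).

[10] R. Rammal and G. Toulouse, Phys. Rev. Lett. **49**, 1194 (1982).

[11] A. Brzoska, A. Coffey, M. Hansalik, S. Loew, and L. G. Rogers, arXiv:1704.01609.

[12] J. P. Chen and R. Guo, arXiv:1909.05662.

[13] M. van den Berg, J. T. Lewis, and J. V. Pulé, Helv. Phys. Acta **59**, 1271 (1986).

[14] J. Vidal, R. Mosseri, and B. Douçot, Phys. Rev. Lett. **81**, 5888 (1998).

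[15] J. von Below, Linear Algebra Appl. **71**, 309 (1985).
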